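\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Stable homotopy rigidity of endocobordisms]{On stable homotopy rigidity of exact Lagrangian endocobordisms and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an exact Lagrangian cobordism from a Legendrian $\Lambda\subset P\times\R$ to itself. If $\Lambda$ is fillable, then $L$ and $\Lambda$ are known to have equal Betti numbers, subject to spin conditions. We show that finite wedges of copies of their suspensions are homotopy equivalent. In particular, their integral homology groups are isomorphic. We then disprove four natural strengthenings. Rigidity fails, in every dimension, for certain Legendrian spheres with non-acyclic Chekanov--Eliashberg algebra. It fails in odd characteristic if the filling is not spin, and it fails for fillable Legendrians in the unit cotangent bundle of a torus. Finally, $L$ need not be stably homotopy equivalent to $\Lambda$.
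\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Definitions}
Let $(P,\theta)$ be a Liouville manifold of dimension $2n$. We work in the contact manifold $(P\times\R,dz+\theta)$, the basic example being $\R^{2n+1}=J^1\R^n$ with the form $dz-y\,dx$. Legendrian submanifolds are closed, and $c(\Lambda)$ denotes the number of Reeb chords of a chord generic Legendrian $\Lambda$.

\begin{defn}
Let $\Lambda_\pm$ be Legendrians in a contact manifold $(Y,\alpha)$. A \emph{cobordism} from $\Lambda_-$ to $\Lambda_+$ is an embedded Lagrangian $L\subset(\R\times Y,d(e^t\alpha))$ which outside a compact set consists of cylindrical ends over $\Lambda_\pm$, and on which $e^t\alpha$ has a primitive that is constant on the whole negative end and on the whole positive end. We then write $\Lambda_-\prec\Lambda_+$. We call $L$ a \emph{filling} if $\Lambda_-=\emptyset$. We call it an \emph{endocobordism of $\Lambda$} if $\Lambda_-=\Lambda_+=\Lambda$ and both $\Lambda$ and $L$ are connected.
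\end{defn}

We identify $L$ with its compact part and write $i_\pm\colon\Lambda_\pm\to L$ for the inclusions. The concatenation with $L$ below $L'$ is $L*L'$, and $L^k$ is the concatenation of $k$ copies of an endocobordism.

Cobordisms arise from Legendrian isotopies and from ambient surgeries \cite{EHK,DR,BST}. In the front, an ambient surgery takes a $j$-disc whose boundary lies on a cusp edge and thickens it to a pair of sheets. The resulting cobordism consists of one $j$-handle. For $j=1$ this is the cusp connected sum.

We write $\A(\Lambda;\F)$ for the Chekanov--Eliashberg algebra over a field $\F$, and $\A(\Lambda)$ when $\F=\Z_2$. If $\operatorname{char}\F\neq2$, it depends on a spin structure on $\Lambda$. It is \emph{acyclic} if $1$ is a boundary, as happens for loose Legendrians and for stabilized knots. A \emph{representation} is a unital algebra map $\rho$ to the endomorphisms of a non-zero vector space with $\rho\circ\partial=0$. It need not be graded. An \emph{augmentation} is a one-dimensional representation. A cobordism induces a unital chain algebra map $\Phi_L\colon\A(\Lambda_+)\to\A(\Lambda_-)$, see \cite{Ek,EHK}. Hence a filling induces an augmentation, and if $\A(\Lambda_-)$ is not acyclic, then neither is $\A(\Lambda_+)$.

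\subsection{Results}
Dimitroglou Rizell and Golovko \cite[Theorem 1.6]{DG14} proved that an endocobordism $L$ of $\Lambda\subset P\times\R$ satisfies
\begin{equation}\label{eq:betti}
\dim H_j(L;\F)=\dim H_j(\Lambda;\F)\quad\text{for all }j,
\end{equation}
provided that $\Lambda$ has a spin filling and that $N*L$ is spin for every spin filling $N$. Over $\Z_2$ any filling suffices. They also showed that \eqref{eq:betti} fails for loose Legendrians.

Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite[Theorem 1.6 and Section 9]{CDGG} replaced the filling by an augmentation or a finite-dimensional representation. They also obtained results on characteristic classes and on simple connectivity. To our knowledge theirs are the strongest results so far. In both papers, the integral homology of $L$ is determined only when $\Lambda$ is a homology sphere.

\subsubsection{Rigidity phenomena}
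We write $SX$ for the suspension of $X$.

\begin{thm}\label{thm:main}
Let $L$ be an endocobordism of $\Lambda\subset P\times\R$. Assume that $\A(\Lambda)$ has a finite-dimensional representation, which holds if $\Lambda$ is fillable. Then there are an integer $r\geq1$ and a map
\[\phi\colon\bigvee_r S\Lambda\longrightarrow\bigvee_r SL\]
with the following properties.
\begin{enumerate}
\item The reduced integral homology of the cone of $\phi$ is finite of odd order.
\item This order is not divisible by an odd prime $p$ if $\Lambda$ is spin and $\A(\Lambda;\Z_p)$ has a finite-dimensional representation for each spin structure. If this holds for all odd $p$, then $\phi$ is a homotopy equivalence.
\item The map $\phi$ is a homotopy equivalence if $\Lambda$ has a spin filling $N$ such that either the Maslov class of $N$ vanishes or $N*L^k$ is spin for all $k$.
\end{enumerate}
\end{thm}

The last alternative covers the hypothesis of \cite{DG14}. Part (1) gives \eqref{eq:betti} in characteristic zero without any spin assumption.

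\begin{cor}\label{cor:main}
Suppose that $\phi$ is a homotopy equivalence. Then
\[H_j(L;\Z)\cong H_j(\Lambda;\Z)\quad\text{for all }j.\]
The same holds for every homology or cohomology theory with finitely generated coefficient groups. Moreover, $H^*(L;\Z_p)$ and $H^*(\Lambda;\Z_p)$ are isomorphic modules over the Steenrod algebra, and $E^*(L)\to E^*(\partial L)$ is injective for every cohomology theory $E$. In particular, $L$ is stably parallelizable if $\Lambda$ is.
\end{cor}

\begin{remark}
In odd characteristic, \cite[Theorem 1.6]{CDGG} is stated with a single augmentation. We ask for every spin structure because a given one need not extend over $L^k$. Our proof uses only that the Betti numbers of the $L^k$ over $\Z_p$ are bounded. So the conclusion of (2) holds whenever the conclusion of that theorem does.
\end{remark}

\subsubsection{Flexibility phenomena}
The statement one would like to have is that every Legendrian with non-acyclic algebra is rigid. The methods of \cite{CDGG} do not reach non-acyclic algebras without finite-dimensional representations, such as the one found by Sivek \cite{Si}; see \cite[Section 9.2]{CDGG}. We show that the statement is false in every dimension.

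\begin{thm}\label{thm:nonacyclic}
For every $n\geq1$ there are a Legendrian sphere $\Lambda\subset\R^{2n+1}$ with non-acyclic $\A(\Lambda)$ and an endocobordism $L$ of $\Lambda$ such that
\[\dim H_1(L^k;\F)\geq2k\]
for every $k$ and every field $\F$. For $n\geq2$, each $L^k$ is spin and has vanishing Maslov class. For $n=1$, the surface $L$ is non-orientable with $\chi(L)=-4$.
\end{thm}

For $n=1$, orientable endocobordisms are cylinders \cite{Ch}. Our knot is neither fillable nor stabilized, so the phenomenon asked about in \cite[Question 1.5]{CST} does occur.

The next result shows that the spin assumption in \cite{DG14} is necessary in every odd characteristic. Any odd order can be forced in Theorem~\ref{thm:main}(1), up to taking multiples.

\begin{thm}\label{thm:spin}
For every odd $q\geq3$ there is a fillable Legendrian sphere in $\R^{27}$ having a simply connected endocobordism $L$ with $H_3(L;\Z)\cong\Z_q$.
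\end{thm}

One cannot always take $r=1$, even after further suspensions.

\begin{thm}\label{thm:stable}
There is a Legendrian $\Lambda\subset\R^{69}$ with a simply connected spin filling, and an endocobordism of $\Lambda$ which is not stably homotopy equivalent to $\Lambda$.
\end{thm}

Finally, $P\times\R$ cannot be replaced by the boundary of an arbitrary Weinstein domain.

\begin{thm}\label{thm:torus}
For every $n\geq1$ there is a Legendrian $n$-torus in $S^*T^{n+1}$ which bounds an exact Lagrangian $D^2\times T^{n-1}$ in $T^*T^{n+1}$, and which has an endocobordism $L$ such that $L^k$ is the product of $T^{n-1}$ with an orientable surface of genus $2k$.
\end{thm}

\begin{remark}
We do not know whether every spin filling suffices in Theorem~\ref{thm:main}(3). We have not tried to minimize the dimensions in Theorems~\ref{thm:spin} and~\ref{thm:stable}.
\end{remark}

\section{Legendrians with finite-dimensional representations}

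As in \cite{DG14}, we study the iterates $L^k$. We use the following known results. Here $LCH^*_{\ve_0,\ve_1}$ is bilinearized Legendrian contact cohomology \cite{BC}.

\begin{thm}[{\cite[Theorem 1.4]{DG14}, \cite[Theorem 1.1]{CDGG}}]\label{thm:known}
Let $L$ be a cobordism from $\Lambda_-$ to $\Lambda_+$ in the symplectization of $P\times\R$. Assume that $\operatorname{char}\F=2$, or that $L$ is spin and its ends carry the induced spin structures.
\begin{enumerate}
\item If $\Lambda_-=\emptyset$, then $\dim H_*(L;\F)\leq c(\Lambda_+)$.
\item If $L$ has vanishing Maslov class and $\ve_0,\ve_1$ are graded augmentations of $\A(\Lambda_-;\F)$, there is a long exact sequence
\[\to H_{n+1-j}(L,\Lambda_-;\F)\to LCH^j_{\ve_0,\ve_1}(\Lambda_-)\xrightarrow{\Phi_L^*}LCH^j_{\ve_0\Phi_L,\ve_1\Phi_L}(\Lambda_+)\to.\]
For a filling this is Seidel's isomorphism $H_{n-j}(L;\F)\cong LCH^j_{\Phi_L,\Phi_L}(\Lambda_+)$.
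\item If $\A(\Lambda_-;\F)$ has a finite-dimensional representation, then
\[\dim H_*(L,\Lambda_-;\F)\leq c(\Lambda_-)+c(\Lambda_+).\]
\end{enumerate}
\end{thm}

Part (3) is the dimension count in the ungraded form of (2), with coefficients in a matrix algebra; see \cite[Section 1.1]{CDGG}.

\subsection{A pencil of maps}

\begin{lem}\label{lem:pencil}
Let $L$ be an endocobordism of $\Lambda$ for which $\dim H_*(L^k;\F)$ is bounded in $k$. Then
\[i_+-t\,i_-\colon H_*(\Lambda;\F(t))\to H_*(L;\F(t))\]
is an isomorphism.
\end{lem}

\begin{proof}
Put $V=H_*(\Lambda;\F)$ and $W=H_*(L;\F)$. Cut $L^k$ into its $k$ pieces, and label pieces and cuts by powers of $t$. The Mayer--Vietoris map is then
\[\mu_k=i_+-t\,i_-\colon V[t]_{<k-1}\to W[t]_{<k},\]
where the subscripts bound the degree. Thus
\[\dim H_*(L^k;\F)=\dim\ker\mu_k+\dim\operatorname{coker}\mu_k.\]

If $i_+-t\,i_-$ is not injective over $\F(t)$, it kills a non-zero $v\in V[t]$. The multiples $t^jv$ show that $\dim\ker\mu_k\geq k-1-\deg v$.

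If it is not surjective, some non-zero $\F[t]$-linear map $\lambda\colon W[t]\to\F[t]$ vanishes on its image. Choose $w\in W$ with $\lambda(w)\neq0$. Then $w,tw,\dots,t^{k-1}w$ are independent in $\operatorname{coker}\mu_k$. Both cases contradict the bound.
\end{proof}

Assume for the rest of this section that $\A(\Lambda)$ has a finite-dimensional representation. By Theorem~\ref{thm:known}(3), the lemma applies over $\Z_2$. It also applies over $\Q$, since rational Betti numbers are at most those over $\Z_2$.

Over both fields we get \eqref{eq:betti} and the injectivity of $H^*(L)\to H^*(\partial L)$. So every endocobordism of $\Lambda$ is spin if $\Lambda$ is spin, and has vanishing Maslov class if $\Lambda$ does. These consequences appear in \cite{CDGG}, the second for Pin Legendrians.

\subsection{Concatenation with a filling}
The first step of the next proof is a version of Pan's injectivity theorem for knots \cite{Pan}.

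\begin{prop}\label{prop:filling}
Let $N$ be a filling of $\Lambda$ with vanishing Maslov class, and let $L$ be an endocobordism of $\Lambda$. Then the $\Z_2$-Betti numbers of $N_k=N*L^k$ do not depend on $k$. If $N$ is spin, so is every $N_k$.
\end{prop}

\begin{proof}
We work over $\Z_2$. As $L$ has vanishing Maslov class, $\Phi=\Phi_L$ is graded. The complex computing $LCH^*_{\ve_0,\ve_1}$ consists of the $(\ve_0,\ve_1)$-derivations $\A(\Lambda)\to\Z_2$. Its differential is precomposition with $\partial$, and $\Phi^*$ is precomposition with $\Phi$.

The difference $\ve_0-\ve_1$ is a cocycle of degree $0$. By definition, it is a coboundary exactly when $\ve_0$ and $\ve_1$ are homotopic. Since $H_{n+1}(L,\Lambda_-)=0$, the map $\Phi^*$ is injective in degree $0$. So if $\ve_0\Phi$ and $\ve_1\Phi$ are homotopic, then so are $\ve_0$ and $\ve_1$.

Let $\ve=\Phi_N$. There are finitely many augmentations, so $\ve\Phi^k=\ve\Phi^{k+m}$ for some $k\geq0$ and $m\geq1$. Hence $\ve$ is homotopic to $\ve\Phi^m$, and then to every $\ve\Phi^{lm}$. Homotopic augmentations have isomorphic linearized cohomology \cite{BC,BG}. By Seidel's isomorphism, $N_{lm}$ has the same Betti numbers as $N$.

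Let $\kappa_j$ be the dimension of the kernel of $H_j(\Lambda)\to H_j(N_k)\oplus H_j(L)$. The Mayer--Vietoris sequence and \eqref{eq:betti} give
\[\dim H_j(N_{k+1})=\dim H_j(N_k)+\kappa_j+\kappa_{j-1}.\]
So the Betti numbers are non-decreasing in $k$. They are therefore constant, and every $\kappa_j$ vanishes. Dually, $H^*(N_{k+1})\to H^*(N_k)\oplus H^*(L)$ is injective. If $N$ is spin, then so are $\Lambda$ and $L$, and $w_1$ and $w_2$ vanish on $N_k$ by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Call a prime $p$ \emph{good} if $\dim H_*(L^k;\Z_p)$ is bounded in $k$. The prime $2$ is good. For $p$ as in (2), each $L^k$ is spin, so $p$ is good by Theorem~\ref{thm:known}(3). In case (3), each $N*L^k$ is spin, by assumption or by Proposition~\ref{prop:filling}. Theorem~\ref{thm:known}(1) and Mayer--Vietoris then give
\[\dim H_*(L^k;\Z_p)\leq c(\Lambda)+\dim H_*(\Lambda;\Z_p),\]
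so all primes are good.

It suffices to construct $\phi$ inducing an isomorphism on homology with coefficients in $\Z_p$ for every good $p$. Indeed, if all primes are good, then $\phi$ is a homology equivalence between simply connected finite complexes, and so a homotopy equivalence.

For good $p$, let $D_p\in\Z_p[t]$ be the determinant of $i_+-t\,i_-$ on reduced $\Z_p$-homology, in some bases. Let $D\in\Z[t]$ be the determinant on reduced integral homology modulo torsion. These polynomials are non-zero by Lemma~\ref{lem:pencil}. If neither $\Lambda$ nor $L$ has $p$-torsion in its homology, then $D_p$ is a constant multiple of $D$ modulo $p$. For each of the finitely many other good primes, lift the monic multiple of $D_p$ to a monic integer polynomial. Let $F$ be the product of these lifts and the primitive part of $D$. Then $F$ is primitive, and $D_p$ divides $F$ modulo $p$ for every good $p$.

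A theorem of Skolem states that a primitive polynomial in $\Z[t]$ takes a unit value at some algebraic integer; see \cite{Sk,CR}. Choose such an algebraic integer $\tau$ for $F$, of degree $r$. The inverse of an algebraic unit $u$ lies in $\Z[u]$, so $F(\tau)$ is a unit of $\Z[\tau]$. Let $(T_{ab})$ be the matrix of multiplication by $\tau$ on $\Z[\tau]\cong\Z^r$.

Homotope $i_\pm$ to based maps, and let $\iota_a$ be the inclusion of the $a$-th wedge summand. Using the group structure on maps out of a suspension, define $\phi$ on the $b$-th summand to be
\[\iota_b\circ Si_+-\sum_aT_{ab}\,\iota_a\circ Si_-,\]
with the terms in any order. On reduced $\Z_p$-homology, $\phi$ induces
\[i_+-\tau\,i_-\colon\Z[\tau]\otimes\tilde H_*(\Lambda;\Z_p)\to\Z[\tau]\otimes\tilde H_*(L;\Z_p).\]
This map is linear over $\Z[\tau]/p$. For good $p$, its determinant $D_p(\tau)$ divides the unit $F(\tau)$, so it is an isomorphism.\qed

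\subsection{Proof of Corollary~\ref{cor:main}}
For finitely generated abelian groups, $G^r\cong H^r$ implies $G\cong H$. The same holds for finite graded modules over the Steenrod algebra, by the Krull--Schmidt theorem. A class on $L$ that vanishes on both ends gives a class on $\bigvee_rSL$ that is killed by $\phi^*$, so it is zero. For the last statement, apply this to the stable class of $TL$ in $KO^0(L)$.\qed

\section{Legendrians with non-acyclic algebra}

We construct a Legendrian $K$ and an unknot $m$ linking it. Sliding $m$ around a loop turns it into the connected sum of $m$ with two meridians of $K$. The same change can be made by a cobordism with non-trivial topology. This is a geometric Eilenberg swindle, and it is compatible with an infinite-dimensional representation. For related failures of rank in Chekanov--Eliashberg algebras, see \cite{Si,DG15,La}.

\subsection{The knot $K$}
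Fix a small $\epsilon>0$. The \emph{band} with core a Legendrian curve $b\subset\R^3$ is the union of the two translates of $b$ by $\pm\epsilon$ in the $z$-direction.

Take two standard unknots with disjoint nested fronts, each having two cusps and no crossings. Replace each by its band. In the upper half of the picture we see an outer band above an inner band. There we insert, from left to right, the tangles
\[\mathsf T,\quad\mathsf X,\quad\mathsf R,\quad\overline{\mathsf X},\quad\overline{\mathsf T},\quad\mathsf B.\]
A bar denotes the reflection $x\mapsto-x$, and the tangles are as follows.
\begin{itemize}
\item In $\mathsf T$ the inner band widens, and a left cusp appears between its sheets. Number the four resulting sheets $1,\dots,4$ from the top. Sheets $1,2$ cross six times, and sheets $3,4$ cross six times. Sheets $2,3$ then continue as a band, the \emph{middle band}.
\item In $\mathsf X$, sheets $1$ and $4$ exchange places. In coordinates centred at their crossing, the four sheets are $z=\pm x$ and $z=\pm\epsilon$ over an interval that does not depend on $\epsilon$.
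\item In $\mathsf B$, two adjacent bands cross three times.
\item In $\mathsf R$, the outer band passes down across the highest of the four sheets and forms the tangle $\mathsf B$ with the middle band. The upper of these two bands then passes back up across that sheet.
\end{itemize}
We arrange that the inner band enters $\mathsf T$ as $z=\pm\epsilon$. We also arrange that, from there to the end of $\mathsf X$, some strip $|z|\leq h_0$ contains sheets $1,\dots,4$ in its interior and meets no other sheet. Call the result $K$.

Follow the middle band from the centre of $\mathsf X$. It leaves $\mathsf R$ in the outer position, is moved to the inner position by the last $\mathsf B$, runs around the inner unknot, and reaches the entrance of $\mathsf T$. Let $\gamma$ be its core up to this point.

The two sheets continue as sheets $1$ and $4$, and the last $\mathsf B$ moves them to the outer position. They run around the outer unknot, become the middle band in $\mathsf R$, and end at the cusp of $\overline{\mathsf T}$. So $K$ is a knot. It has an integer Maslov potential, equal to $1$ and $0$ on the upper and lower sheets of each band in the upper half.

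\subsection{An infinite-dimensional representation}

\begin{prop}\label{prop:K}
The algebra $\A(K)$ is not acyclic.
\end{prop}

\begin{proof}
We use the cellular algebra of Rutherford and Sullivan \cite{RS}, which is stable tame isomorphic to $\A(K)$; see \cite[Section 4]{PR} for knots. Subdivide the $x$-axis so that all cusps and crossings lie over vertices. The generators are the entries of strictly upper triangular matrices indexed by the sheets, a matrix $A$ for each vertex and a matrix $B$ for each edge. The differential is
\[\partial A=A^2,\qquad\partial B=A_+(I+B)+(I+B)A_-.\]
Here $A_\pm$ are the matrices of the endpoints, reindexed to match the edge. The entry between two crossing sheets is zero, and two sheets meeting in a cusp contribute a diagonal block $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

Let $V$ be a non-zero vector space over $\Z_2$, and put a copy of $V$ on each sheet. Suppose that for generic $x$ we have a differential $d$ on their sum, mapping each sheet to lower sheets. Suppose that $d$ changes only by the following moves, which are those of a Morse complex sequence \cite{He}.
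\begin{itemize}
\item[(M1)] We conjugate $d$ by the identity plus a map taking each sheet to lower sheets.
\item[(M2)] At a crossing, $d$ has no component between the two sheets, and the two summands change places.
\item[(M3)] At a cusp, the two sheets form a direct summand $\id\colon V\to V$.
\end{itemize}
Letting the matrices act on row vectors, we get a unital map from the cellular algebra to a non-zero ring which kills the image of $\partial$. So it suffices to construct such $d$.

Let $V$ have a basis $\Omega=\Omega_1\sqcup\Omega_2\sqcup\Omega_3$, with each $\Omega_i$ countably infinite. Let $f$ be the coordinate projection onto the span of $\Omega_1$, and let $C$ be the complex $f\colon V\to V$.

\emph{Left cusps of the bands.} Just after these cusps the sheets are, from the top, $u_1,l_1,u_0,l_0$, and $d$ maps $u_i$ identically to $l_i$. Apply (M1) with the map $f$ from $l_1$ to $u_0$. The result is the cone of the identity of $C$. It has no component from $l_1$ to $u_0$, so these two sheets may cross. After doing this for both bands, the block of $d$ on the upper half is $C\oplus C$. The moves below involve only sheets of the upper half, and (M2) depends only on this block.

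\emph{Three crossings.} Consider two adjacent sheets with no component of $d$ between them. Let $\sigma(a,b)=(b,a)$ on $V\oplus V$. Let $s$ be a bijection between two subsets of $\Omega$, with inverse $s^*$, and extend both by zero to linear maps. Put $g_s(a,b)=(a,b+sa)$. A check on basis vectors gives
\begin{equation}\label{eq:three}
\sigma g_s\,\sigma g_{s^*}\,\sigma g_s=\sigma e_s.
\end{equation}
Here the \emph{exchange} $e_s$ swaps $\omega$ on the upper sheet with $s\omega$ on the lower sheet, for each $\omega$ in the domain of $s$, and fixes the other basis vectors.

So across three crossings we can conjugate $d$ by $\sigma e_s$. Since $\sigma e_s\sigma=e_{s^*}$, across six crossings we can conjugate $d$ by any product of two exchanges.

For $s=\id$, the product \eqref{eq:three} is the identity. This also works for two adjacent bands on which the block of $d$ is $C\oplus C$, because $g_{\id}$ preserves that block. For such bands we can pass $\mathsf B$ with no change in $d$.

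\emph{The tangle $\mathsf T$.} After the cusp, $d$ is $f$ from sheet $1$ to sheet $4$, and the identity from sheet $2$ to sheet $3$. Call $1,4$ the exterior sheets and $2,3$ the interior sheets. On each of the pairs $(1,2)$ and $(4,3)$ we make the same two exchanges. First exchange all of $\Omega$ on the interior sheet with $\Omega_2$ on the exterior sheet. Then exchange all of $\Omega$ on the exterior sheet with all of $\Omega$ on the interior sheet, by a bijection taking $\Omega_1\cup\Omega_2$ onto $\Omega_1$.

This turns $f\oplus\id$ into $0\oplus f$. So the middle band now carries $C$, and $d$ has no component between an exterior sheet and any other sheet of the upper half.

\emph{The remaining tangles.} All crossings in $\mathsf X$ and $\mathsf R$ are now allowed, and we pass $\mathsf R$ with no change in $d$. In $\overline{\mathsf X}$ and $\overline{\mathsf T}$ we undo the moves made in $\mathsf X$ and $\mathsf T$. We pass the last $\mathsf B$ with no change. At the right cusps we undo the moves made at the left cusps.
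\end{proof}

Put $K_1=K$. For $n\geq2$, place the front of $K$ in $\{x>0\}$ and rotate it about the $z$-axis in $\R^n\times\R$. This gives the front spun $K\times S^{n-1}$. Its algebra is not acyclic, by Proposition~\ref{prop:K} and \cite[Theorem 1.8(3)]{DG15}.

Take one of the two cusp spheres nearest to the axis, and perform ambient surgery along the horizontal disc that it bounds. The result is a rotationally symmetric sphere $K_n$. Since $K\times S^{n-1}\prec K_n$, the algebra $\A(K_n)$ is not acyclic. These cusps belong to the outer unknot, so the surgery takes place away from $\gamma$.

\subsection{Meridians}
In this subsection $n\in\{1,2\}$. For $n=2$ we work near one angle and use polar coordinates $x=(x_1,x_2)$, so that $K_2$ is locally the product of $K$ with a zero section. We put the origin at the centre of $\mathsf X$.

The Legendre transform
\[(\hat x,\hat y,\hat z)=(y,-x,z-x\cdot y)\]
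preserves the contact form. It takes an affine sheet $z=z_0+y_0\cdot x$ to the fibre $\{\hat x=y_0,\ \hat z=z_0\}$, whose front is a single point. The sheets of the middle band become the points $(0,\pm\epsilon)$. The other two sheets of $\mathsf X$ become $(\pm e_1,0)$, where $e_1$ is the first basis vector.

Let $S(R,h)$ be the standard unknot whose front in these coordinates is
\[\hat z=\pm h\,(1-|\hat x|^2/R^2)^{3/2}.\]
We call it, and its translates, a \emph{saucer}. It lies over $|x|\leq3h/2R$. It is disjoint from a fibre exactly when its front avoids the corresponding point. Put
\[m=S(\sqrt\epsilon,2\epsilon),\qquad m'=S(2,2\epsilon).\]
The front of $m$ encloses the two points of the middle band only. The front of $m'$ encloses all four points.

\begin{lem}\label{lem:slide}
For small $\epsilon$, the saucer $m'$ is Legendrian isotopic to $m$ in the complement of $K_n$. The isotopy preserves the Maslov potential of the lower sheet, computed in the coordinates $(\hat x,\hat z)$.
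\end{lem}

\begin{proof}
Enlarge $m'$ to $S(R,h_0)$ with $R$ very large, increasing $R$ first. The four points stay enclosed, and no other sheet is met. The slopes $|y|$ of $K_n$ are bounded by some $M$. Where $|y|\leq M$, the saucer $S(R,h_0)$ is arbitrarily close to $x=0$, $z=\pm h_0$. So we can translate it in the $x_1$-direction, past $\mathsf T$, without meeting $K_n$. Now it encloses only the sheets $z=\pm\epsilon$, and we shrink it to a translate of $m$ at the end of $\gamma$.

For each point $a\in\gamma$, consider the rigid motion of the $(x_1,y_1)$-plane taking the origin and the $x_1$-axis to the projections of $a$ and of the oriented tangent line at $a$. Lift it to a strict contactomorphism $\psi_a$ taking the origin to $a$.

Rescale $(x,y,z)$ by $(\epsilon^{-1/2},\epsilon^{-1/2},\epsilon^{-1})$. Then $m$ does not depend on $\epsilon$. As $\epsilon\to0$, the rescaled $\psi_a^{-1}(K_n)$ converges on compact sets to $\{y=0,\ z=\pm1\}$, uniformly in $a$. So for small $\epsilon$ every $\psi_a(m)$ avoids $K_n$. Moving $a$ from the end of $\gamma$ to its beginning completes the isotopy. The tangent line has total rotation zero along $\gamma$, which gives the last claim.
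\end{proof}

\begin{lem}\label{lem:birth}
Let $F$ be a fibre and $\mu$ a small saucer centred at its point. Then $F\prec F\cup\mu$, by isotopies and one ambient surgery along an $n$-disc, all supported near $\mu$. This can be done in two ways, and the Maslov potentials induced on $\mu$ differ by $n-1$.
\end{lem}

\begin{proof}
Translate the point to the origin. For large $c$, a small perturbation of $F$ in the complement of $\mu$ makes it agree, over the range of slopes of $\mu$, with the graph $G_-$ of $\hat z=-c|\hat x|^2$. The vertex of $G_-$ is inside $\mu$, and $G_-$ crosses the lower sheet of $\mu$ along a sphere. The scaling $(s\hat x,s\hat y,s^2\hat z)$ preserves $G_-$, so we can make $\mu$ as small as we wish.

Delete small discs around $\hat x=0$ from $G_-$ and from the upper sheet of $\mu$, and join the two sheets along a cusp edge. The resulting front is rotationally symmetric. Its profile runs out along the lower sheet of $\mu$, back along the upper sheet, and out again along $G_-$. This is one Reidemeister~I loop, so the front is isotopic to $G_-$. Ambient surgery along the disc bounded by the new cusp edge restores $G_-\cup\mu$. The lower sheet of $\mu$ receives the potential of $G_-$.

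The reflected construction uses the graph $G_+$ of $c|\hat x|^2$, and gives the upper sheet of $\mu$ the potential of $G_+$. In passing from $G_-$ through $F$ to $G_+$, each of the $n$ eigenvalues of the Hessian passes through infinity, as it does from the lower to the upper branch of a cusp. So the potential of $G_+$ exceeds that of $G_-$ by $n$. The two potentials on the lower sheet of $\mu$ thus differ by $n-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonacyclic}}
First let $n\in\{1,2\}$. Starting from $K_n\cup m$, use Lemma~\ref{lem:birth} to create saucers $\mu_\pm$ around the points $(\pm e_1,0)$. Join each to $m$ by a cusp connected sum along a segment of the $\hat x_1$-axis. The resulting front consists of two sheets over a disc and encloses all four points. Enlarging it gives an isotopy to $m'$ in the complement of $K_n$. With Lemma~\ref{lem:slide}, we have a cobordism from $K_n\cup m$ to itself.

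The cusp edge of $\mu_+$ is already present in the Reidemeister~I loop, before the surgery that splits off $\mu_+$. That surgery is disjoint from the cusp connected sum, so we may perform the sum first. This produces a connected sum $\Lambda$ of $K_n$ and $m$, which is a sphere, and cobordisms
\[K_n\cup m\ \prec\ \Lambda\ \prec\ K_n\cup m.\]
Let $L$ be the second cobordism followed by the first.

Starting from $\Lambda$, the cobordism $L$ performs two surgeries that each split off a component, and then two connected sums. So a level set with three components cuts $L$ into two connected pieces. By Mayer--Vietoris, $\dim H_1(L^k;\F)\geq2k$.

For $n=1$ the four surgeries give $\chi(L)=-4$, and $L$ is non-orientable by \cite{Ch}.

For $n=2$, the two sheets corresponding to $(\pm e_1,0)$ have potentials $1$ and $0$. Apply the first construction of Lemma~\ref{lem:birth} to the former and the second to the latter. Then $\mu_+$ and $\mu_-$ receive the same potential, which we also give to $m$. The potentials extend over the connected sums, and Lemma~\ref{lem:slide} returns $m$ with its original potential. So each $L^k$ has vanishing Maslov class. It is then an orientable $3$-manifold, and hence spin.

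Now let $n\geq3$. All our modifications of $K_2$ take place over a compact subset of an open half-plane $H$, bounded by a line $\ell$ through the origin. Write $\R^n\setminus\ell=H\times S^{n-2}$. Over this set, $K_n$ is the product of $K_2|_H$ with the zero section of $T^*S^{n-2}$. Multiply the cobordisms above by this zero section, and extend them over $\ell$ as trivial cylinders.

This gives cobordisms in both directions between $K_n\cup(m\times S^{n-2})$ and a Legendrian $\Lambda\cong\partial(D^2\times D^{n-1})=S^n$. The level set with three components persists, and so does the Maslov potential. Each new $L^k$ lies in the boundary of the product of an orientable $3$-manifold with $D^{n-1}$, so it is spin.

It remains to show that $\A(\Lambda)$ is not acyclic. The second component of the link, $m$ or $m\times S^{n-2}$, is fillable and so has an augmentation. Apply this augmentation to its Reeb chords, and send the chords between the two components to zero. This defines a unital chain algebra map from the algebra of the link to $\A(K_n)$. Composing with the cobordism map gives a unital map $\A(\Lambda)\to\A(K_n)$, and the target is not acyclic.\qed

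\section{Flexible fillings}

Let $d=n+1\geq6$. Following Eliashberg, Ganatra and Lazarev \cite{EGL}, a Lagrangian $N\subset B^{2d}$ with Legendrian boundary is \emph{flexible} if the ball is obtained from $T^*N$ by attaching a flexible Weinstein cobordism away from $\partial N$. We use \cite[Theorem 4.2]{EGL}, with the remarks and the corollary that follow it, in this form.
\begin{itemize}
\item[(E1)] A compact connected $N$ with $\partial N\neq\emptyset$ and $TN\otimes\C$ trivial has a flexible embedding in $B^{2d}$.
\item[(E2)] Suppose that a connected formal Lagrangian cobordism in $[1,2]\times S^{2d-1}$ has non-empty positive boundary and is genuine near its negative boundary. Then it is formally isotopic, relative to the negative boundary, to a flexible one.
\item[(E3)] Formally isotopic flexible embeddings in $B^{2d}$ are related by a symplectomorphism, and their boundaries by a contactomorphism.
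\end{itemize}

An ambient surgery along a $j$-disc amounts to attaching a Weinstein $j$-handle to both the Lagrangian and the ambient domain, followed by a cancelling $(j+1)$-handle away from the Lagrangian; see \cite[Section 2]{EGL} and \cite{DG24}. For $j\leq n-1$ the second handle is subcritical. Such surgeries therefore preserve flexibility.

We pass between $B^{2d}$ and the symplectization of $\R^{2n+1}$ by deleting a ray that misses our Lagrangians.

\begin{lem}\label{lem:flex}
Let $N\subset\Int N'$ be compact $d$-manifolds. Assume that $N$, $N'$ and their boundaries are connected and simply connected. Assume also that $N$ and $N'$ are homotopy equivalent to complexes of dimension at most $d-2$, with only even-dimensional cells in the case of $N$. If $\Lambda$ and $\Lambda'$ are the boundaries of flexible embeddings of $N$ and $N'$, then there is a cobordism from $\Lambda$ to $\Lambda'$ diffeomorphic to $L=N'\setminus\Int N$.
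\end{lem}

\begin{proof}
A formal Lagrangian embedding of $N'$ is determined up to formal isotopy by the induced trivialization of $TN'\otimes\C$. Indeed, $(N',\partial N')$ is $1$-connected, so all proper smooth embeddings in $B^{2d}$ are isotopic \cite{Hu}. The remaining datum is a path of bundle monomorphisms. It is unique up to homotopy, because the space of $d$-frames in $\R^{2d}$ is $(d-1)$-connected.

Since $[N,U(d)]=0$, the trivialization coming from the given embedding of $N'$ restricts to the one on $N$. Extend the embedding of $N$ by a generic map of $L$ into a shell attached to the ball. Remove its double points by pushing them off the positive boundary. The only obstruction to extending the path of monomorphisms lies in the top cohomology of $(L,\partial N)$, which vanishes.

By (E2) we can make $L$ flexible. The union is then a flexible embedding of $N'$ in the formal class of the given one. By (E3), a contactomorphism of the sphere takes its boundary to $\Lambda'$. The restriction of this contactomorphism to a Darboux ball is isotopic to the inclusion, so the two Legendrians are isotopic.
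\end{proof}

\subsection{Proof of Theorem~\ref{thm:spin}}
We construct two flexible fillings, one embedding smoothly in the other, whose boundaries are Legendrian isotopic. The use of Moore spaces to isolate primes is as in \cite{LS}. Let $n=13$.

\emph{Step 1: two links.} Let $U$ be a standard unknot whose front contains $D\times\{0\}$, for an $n$-disc $D$, and has no other point in $D\times[-1,1]$. Embed $V=S^1\times S^6$ in $\Int D$ with trivial normal bundle, and let $w\in\R^6$ be the normal coordinate. Split this bundle orthogonally as $E_+\oplus E_-$, each summand being the sum of the M\"obius line bundle and a trivial plane bundle. Put $Q=|w_+|^2-|w_-|^2$.

Choose $F\colon D\to(-\frac12,\frac12)$ which equals $Q$ near the closure of an open tube $\mathcal T$ around $V$, is positive near $\partial D$, and has $0$ as a regular value on $D\setminus V$. The manifold $D\setminus\mathcal T$ is simply connected. After surgery on the zero set along arcs and $2$-discs in it, we may assume that $F^{-1}(0)\setminus\mathcal T$ is connected and simply connected.

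Let $\iota\in\pi_2(S^1\vee S^2)$ be the class of the sphere, and let $g$ generate $\pi_1$. Attach a $3$-cell along
\begin{equation}\label{eq:cell}
\tfrac{q+1}2\,\iota+\tfrac{q-1}2\,g\iota.
\end{equation}
By general position, the resulting complex embeds in $V$ with $S^1$ going to the circle factor. Choose a Morse function $h$ on $V$ and regular values $c_0<c_1$ such that $A_0=\{h\leq c_0\}$ and $A_1=\{h\leq c_1\}$ are regular neighbourhoods of the circle and of the complex, with one critical point for each cell. We arrange that $c_1-c_0<c_0-\min_Vh$. Extend $h$ to $D$, independently of $w$ on $\mathcal T$.

Let $\eta>0$ be small, let $c_*$ be slightly less than $\min_Vh$, and put $G=h+F/\eta$. The critical points of $G$ with values in $[c_*,c_1]$ are those of $h$ on $A_1$. For $i=0,1$, let $S_i$ be the Legendrian sphere with lower sheet $\eta(G-c_i)$ and upper sheet $\eta(G-c_*)$, joined along a cusp edge near $\partial D$. It is disjoint from $U$, since $c_i$ and $c_*$ are regular values of $G$.

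\emph{Step 2: two fillings.} Change coordinates by subtracting $j^1F$. The sheets of $S_i$ become $\eta(h-c_i)$ and $\eta(h-c_*)$, and near $V$ the Legendrian $U$ becomes $j^1(-Q)$.

Next apply the time-one flow of a Hamiltonian which near $V$ is a quadratic form in the covector $p_w$ dual to $w$, with coefficients depending on the point of $V$. This flow adds that form to the Legendre transform in $w$. So we can choose it to take $j^1(-Q)$ to $j^1(-|w|^2)$ near $V$. We cut the Hamiltonian off inside the cotangent bundle of $\mathcal T$. It still vanishes to second order along $p_w=0$, so the flow fixes $S_i$ and the zero section.

In the new coordinates, $U$ meets a fixed neighbourhood of the zero section only in the graph of $-|w|^2$. For small $\eta$, the rest of this step takes place in that neighbourhood. The sheet $U$ lies below the upper sheet of $S_i$. It lies above the lower sheet exactly over
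\[\hat A_i=\{|w|^2\leq\eta(c_i-h)\}\cong A_i\times D^6.\]
Let $D_0$ be a small disc around the minimum point of $h|_V$. Delete $U$ and the upper sheet of $S_i$ over $D_0$, and join them along a cusp edge. This gives a Legendrian sphere $\Lambda_i$.

Suppose that we instead enlarge the hole $D_0$ to $\hat A_i$ minus a collar, and shrink the domain $D$ of $S_i$ to $\hat A_i$ plus a collar. We get a single sheet with a Reidemeister~I loop along $\partial\hat A_i$, which is isotopic to $U$. Conversely, $\Lambda_i$ is obtained from this front by extending the outer cusp edge over $D\setminus\hat A_i$ and the inner cusp edge over $\hat A_i\setminus D_0$.

Both regions are connected and have a boundary component other than $\partial\hat A_i$. So they are built on $\partial\hat A_i$ from handles of index between $1$ and $n-1$, and each handle is realized by an ambient surgery. Starting with the standard disc filling $U$, we obtain a flexible filling $N_i$ of $\Lambda_i$.

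\emph{Step 3: their topology.} The manifold $N_i$ is a ball to which
\[(D\setminus\hat A_i)\times[0,1]\quad\text{and}\quad(\hat A_i\setminus D_0)\times[0,1]\]
are attached along parallel copies of $\partial\hat A_i\times[0,1]$. Complete $D$ to a sphere $\hat D$ and fill in $D_0$. This adds two $n$-handles, after which the boundary consists of three spheres. Cap these off.

The closed manifold so obtained is a union of four balls. They are glued cyclically along $\hat A_i$, $\hat D\setminus\hat A_i$, $\hat A_i$ and $U\setminus\hat A_i$. So it is the double of the manifold $M_i$ formed by gluing two balls, bounded by $U$ and $\hat D$, along $\hat A_i$. The filling $N_i$ is this double with one ball removed.

We have $M_i\simeq SA_i$. The manifold $M_0$ is a disc bundle over $S^2$, and $M_1$ is obtained from it by attaching a $3$-handle and a $4$-handle. The $3$-handle is attached trivially. The $4$-handle is attached along the suspension of \eqref{eq:cell}, which is $q$ times the class of the new $3$-sphere. In these dimensions homotopic attaching spheres are isotopic. Hence $M_1$ is the boundary connected sum of $M_0$ and a manifold $M\simeq S^3\cup_qe^4$.

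It follows that $N_0$ embeds in $\Int N_1$, with complement $L$ the double of $M$ minus two balls. This $L$ is simply connected, and $H_3(L;\Z)\cong\Z_q$. Up to homotopy, $N_0$ has cells of dimensions $0,2,12$, and $N_1$ has further cells of dimensions $3,4,10,11$. By Lemma~\ref{lem:flex}, $L$ is realized by a cobordism from $\Lambda_0$ to $\Lambda_1$.

\emph{Step 4: $\Lambda_0$ and $\Lambda_1$ are isotopic.} Return to the original coordinates, and put $W=\{c_0\leq G\leq c_1\}$.

Each level set $\{G=c_i\}$ is connected and simply connected. Outside $\mathcal T$ this holds by the choice of $F$. Inside $\mathcal T$, the subsets $\{w_+=0\}$ and $\{w_-=0\}$ have codimension three in the level set, and their complement retracts to the part lying in $\partial\mathcal T$.

The function $G$ has two critical points in $W$, of indices $5$ and $6$. The flow lines between them are those of $h$ in $V$, with signs twisted by the orientation character of $E_-$. That character sends $g$ to $-1$. By \eqref{eq:cell}, the incidence number is $\pm(\frac{q+1}2-\frac{q-1}2)=\pm1$. So $W$ is a simply connected $h$-cobordism, and hence a product.

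Choose $G'$ equal to $G$ outside a compact subset of $\Int W$, with values in $(c_0,c_1)$ and no critical points on $\Int W$. Deform the lower sheet of $S_0$ linearly through the stages
\[\eta(G-c_0),\quad\eta(G'-c_0),\quad\eta(G'-c_1),\quad\eta(G-c_1).\]
Zero is always a regular value, so the lower sheet never meets $U$. It stays below the upper sheet, since $c_1-c_0<c_0-c_*$.

Over the minimum point of $h|_V$, the lower sheet stays at height at most $\eta(\min_Vh-c_0)<0$. As $c_*\to\min_Vh$, the modification over $D_0$ can be confined to an arbitrarily small neighbourhood of that point of $U$. So for $c_*$ close to $\min_Vh$ the deformation avoids it, and gives an isotopy from $\Lambda_0$ to $\Lambda_1$.\qed

\subsection{Proof of Theorem~\ref{thm:stable}}
For $\alpha\in\pi_{15}(S^{12})\cong\Z_{24}$, consider a link $S^{15}\sqcup S^{21}\subset S^{34}$ with unknotted components, in which $S^{15}$ represents $\alpha$ in $S^{34}\setminus S^{21}\simeq S^{12}$. Since $2\cdot34>3(21+1)$, Haefliger's classification \cite{Ha} shows that this link exists and is unique up to isotopy. Attach handles to $D^{35}$ along it, with the standard framings. The result is a parallelizable manifold $N(\alpha)\simeq S^{16}\vee S^{22}$.

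Let $\nu$ generate $\Z_{24}$, and put $N'=N(\nu)$. Take five parallel copies of the core of each handle, and join each set of five by boundary connected sums. Together with a smaller $0$-handle, the two resulting discs thicken to a submanifold $N\subset\Int N'$. Its attaching spheres are unknotted and have the standard framings. The linking class is additive in each component, so
\[N\cong N(25\nu)=N(\nu).\]
The inclusion $N\to N'$ is multiplication by $5$ on $H_{16}$.

Let $\Lambda$ be the boundary of a flexible embedding of $N(\nu)$, given by (E1). By Lemma~\ref{lem:flex}, $L=N'\setminus\Int N$ is realized by an endocobordism of $\Lambda$.

The manifold $\Lambda$ is obtained from $S^{22}\times S^{12}$ by surgery on a $15$-sphere representing $\nu\in\pi_{15}(S^{12})$. So it has a cell structure whose $17$-skeleton is $S^{12}\cup_\nu e^{16}$.

The manifold $N'$ is obtained from $L$ by attaching the dual handles of $N$, of indices $13$, $19$ and $35$. Hence $L$ is simply connected, and its reduced homology in degrees at most $17$ is $\Z$ in degrees $12$ and $16$ and zero otherwise. Moreover, $i_-$ is an isomorphism on $H_{12}$ and multiplication by $\pm5$ on $H_{16}$. So $L$ has a $17$-skeleton $S^{12}\cup_\beta e^{16}$ with $5\beta=\pm\nu$, that is, $\beta=\pm5\nu$.

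This attaching class is, up to sign, an invariant of the stable homotopy type. It is the differential $H_{16}\to H_{12}\otimes\pi_3^s$ in the Atiyah--Hirzebruch spectral sequence for stable homotopy. Since $5\not\equiv\pm1\pmod{24}$, the spaces $L$ and $\Lambda$ are not stably equivalent.\qed

\section{Legendrians in the unit cotangent bundle of a torus}

We identify the symplectization of a unit cotangent bundle with the complement of the zero section. Cylindrical ends then become conical ends.

\subsection{A local model}
Write points of $T^*\C$ as $(x,p)$, with $p=re^{i\vartheta}$. A function $g(p)$ defines the Lagrangian $\{x=\nabla g(p)\}$, on which $p\cdot dx$ has the primitive $p\cdot\nabla g-g$. Take the two-valued function
\[g=\rho(r)\cos(3\vartheta/2),\qquad\vartheta\in\R/4\pi\Z.\]
If $\rho>0$ and $\rho'>0$, then $\nabla g\neq0$. The two branches $\pm\nabla g$ are then distinct, and the Lagrangian is an embedded annulus.

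For $\rho=\frac23r^{3/2}$, it is the graph of $d\Real(x^3/3)$. Where $\rho=cr$, it is the cone over a Legendrian knot $\Lambda_c$, and the primitive vanishes. The knots $\Lambda_c$, $c>0$, are isotopic by scaling. By changing $\rho$, we can make this graph conical over some $\Lambda_c$ either near $p=0$ or near $p=\infty$.

\subsection{Proof of Theorem~\ref{thm:torus}}
We first treat $n=1$. Let $\Lambda_0\subset S^*T^2$ be a union of two fibres. Up to isotopy, it does not depend on their base points.

\emph{A cobordism $L'$ from $\Lambda_0$ to $\Lambda_c$.} Let $\chi$ be a cut-off function on $\C$ equal to $1$ near $0$. For small $\eta>0$, the function
\[\Real(x^3/3)+\eta\,\chi(x)\Real x\]
has exactly two critical points, $\pm i\sqrt\eta$. They are non-degenerate, with critical value $0$. Near each, the graph of the differential is $\{x=\pm i\sqrt\eta+\nabla g(p)\}$ with $g=O(|p|^2)$. Cut $g$ off so that it vanishes near $p=0$. Make the graph conical at infinity by the local model, and delete its two points on the zero section.

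The result is a pair of pants $L'$, whose primitive vanishes on all ends. We place it in $T^*T^2$ by embedding $\C$ as an open disc. Restoring the two deleted points gives an exact Lagrangian disc bounded by $\Lambda_c$.

\emph{A cobordism $L''$ from $\Lambda_c$ to $\Lambda_0$.} On $T^2$ consider
\[f=\sin u+\sin v-\sin(u+v)=4\sin\tfrac u2\,\sin\tfrac v2\,\sin\tfrac{u+v}2.\]
Its critical points are a non-degenerate maximum, a non-degenerate minimum, and the origin. Near the origin $f$ is $uv(u+v)$ times a positive function, so $f=\Real(x^3/3)$ in a suitable coordinate. There we make the graph of $df$ conical near $p=0$, over $\Lambda_c$ with $c$ small.

In a Morse chart at an extremum, the graph of $df$ is
\[\{(a\,e,\pm b\,e):e\in S^1\},\]
with $(a,b)$ on the half-line $a=b\geq0$. Replace the part $a\leq\delta$ of this half-line by an embedded curve in $\{|a|\leq\delta,\ b>0\}$ which ends along the ray $a=0$, $b\to\infty$. The Lagrangian stays embedded, misses the zero section, and acquires a positive end over a fibre. The integral $\int b\,da$ along the new curve can be given any value, so we can make the primitive vanish on this end.

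Doing this at both extrema gives a cobordism $L''$, diffeomorphic to $T^2$ minus three points.

\emph{The endocobordism.} Let $L=L''*L'$, inserting traces of isotopies to match the ends. Then $\chi(L)=-4$. Orient $\Lambda_c$ and the fibres by increasing $\vartheta$. In $H_1(S^*T^2;\Z)$, the class of $\Lambda_c$ is twice the class of a fibre, which has infinite order. So both $L'$ and $L''$ have orientations inducing these orientations on all their ends. Hence $L^k$ is orientable, of genus $2k$.

For $n\geq2$, multiply $\Lambda_c$, the disc and $L$ by the zero section of $T^*T^{n-1}$. The products are exact, embedded and conical at their ends.\qed

\end{document}
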